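\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hypo}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\esp}{\mathbb{E}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\interp}{\mathrm{I}}
\newcommand{\trunc}[1]{\langle #1\rangle}

\title{A short proof of consistency for the wavelet estimator\\ of the memory parameter of the infinite-source Poisson process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The memory of an infinite-source Poisson process is governed by the tail index $\alpha\in(0,2)$ of its session durations. Fa\"y, Roueff and Soulier proved that a wavelet Whittle estimator of $\alpha$ is consistent, for continuous and for discrete observations. We give a short, self-contained proof of their theorem. A deterministic inequality bounds the estimation error by a weighted sum of the relative errors of the empirical wavelet variances, so that a first-moment bound at a single scale is all that is needed. The argument gives convergence in mean, under weaker conditions on the scales. The known rates of convergence follow from the same inequality in a few lines.
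\end{abstract}

\section{Introduction}

We study the process
\begin{equation}\label{eq:X}
X(t)=\sum_{\ell:\,t_\ell\ge0}U_\ell\ind_{\{t_\ell\le t<t_\ell+\eta_\ell\}},
\end{equation}
in which sessions open at the points $t_\ell$ of a Poisson process with unit intensity, and the pairs $(\eta_\ell,U_\ell)$ of durations and rates are i.i.d.\ marks. This is the infinite-source Poisson model of network traffic; see Resnick and Rootz\'en \cite{RR} and Mikosch \textit{et al.} \cite{MRRS}. When the durations have a regularly varying tail with index $\alpha\in(0,2)$, the process has long memory, with Hurst index $(3-\alpha)/2$.

Fa\"y, Roueff and Soulier \cite{FRS} estimate $\alpha$ from one path of $X$ by minimizing a wavelet version of the local Whittle contrast of K\"unsch \cite{K}. Their main result (\cite{FRS}, Theorem 4.1) is the consistency of this estimator. The proof compares the contrast with a deterministic one, uniformly in the parameter. It regularizes the latter by Karamata's representation, finds the limits of its first two derivatives, and treats the coarse scales separately. Rates of convergence (\cite{FRS}, Theorem 4.2) then require a preliminary rate and an expansion of the score. These arguments are supported by eight technical lemmas, whose proofs are given in a separate preprint. Moulines \textit{et al.} \cite{MRT} later gave general conditions for the convergence of such estimators, and Achard and Gannaz \cite{AG} treated multivariate series. Both again approximate the contrast uniformly. Moreover, the conditions of \cite{MRT} on the wavelet variances do not cover the present model.

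The purpose of this paper is to prove both theorems of \cite{FRS} directly. The exponential of the contrast is a sum of convex functions, one for each scale, and the finest scale alone provides enough curvature on the whole parameter set. This bounds the estimation error, path by path, by a weighted sum of the errors made at each scale (Lemma~\ref{lem:key}). We may then take expectations term by term. No uniform approximation, limiting contrast, splitting of the scales or preliminary rate is needed. The remaining estimate (Proposition~\ref{prop:scale}) rests on the fact that a session affects a wavelet coefficient only through its two endpoints. It is proved for both observation schemes at once. We quote only the cumulant formula for Poisson integrals and basic facts on regular variation.

Several ingredients are borrowed. Convexity is a classical substitute for uniform convergence; see Hjort and Pollard \cite{HP}. Separating the analysis of a Whittle contrast from that of the model is the approach of Dalla \textit{et al.} \cite{DGH} and of \cite{MRT}, where the contrast is also written with centred scale indices and a fixed number of scales is allowed. The stationary version of the coefficients and the use of cumulants come from \cite{FRS}. Lemmas~\ref{lem:variance} and~\ref{lem:L} and the bound (\ref{eq:varsum}) below are versions of statements made there, which we prove from scratch. We have not seen the preprint proofs and claim no novelty for these moment computations.

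Section~\ref{sec:model} sets out the assumptions. Section~\ref{sec:wavelets} studies the wavelet coefficients at a fixed scale. Consistency and rates are proved in Section~\ref{sec:estimation}. One computation on regular variation is left to the Appendix.

\section{Basic properties of the model}\label{sec:model}

\subsection{Assumptions}

Let $(\eta,U)$ have the law $\nu$ of the marks, a probability on $(0,\infty)\times\Rset$. The following condition, which is Assumption 1 of \cite{FRS} with $p^*=4$, is in force throughout.

\begin{hypo}\label{hypo}
We have $\esp[U^4]<\infty$ and, for some $\alpha\in(0,2)$,
\[
H_p(t):=\esp\bigl[|U|^p\ind_{\{\eta>t\}}\bigr]=L_p(t)t^{-\alpha},\qquad t>0,\quad p=0,\dots,4,
\]
where each $L_p$ is positive and slowly varying at infinity.
\end{hypo}

In upper bounds we replace $\alpha$ by a nearby exponent $a$. Call $a$ \emph{admissible} if $0<a<\alpha\le1$, or if $1<a<\alpha$, or if $a=\alpha>1$ and $L_2,L_4$ are bounded. The letter $a$ always stands for an admissible exponent, and $C$ for a constant that depends only on $\nu$, $a$ and the wavelets. Since slowly varying functions grow more slowly than any power,
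\begin{equation}\label{eq:tail}
H_p(t)\le C(1+t)^{-a},\qquad t>0,
\end{equation}
for $p=2,4$, and also for $p=1$ when $\alpha\le1$. Given $z\ge1$, write $\trunc{v}=1+\min(v,z)$. Then
\begin{equation}\label{eq:truncated}
\esp\bigl[|U|^p\trunc{\eta}^p\bigr]=\esp|U|^p+p\int_0^z(1+s)^{p-1}H_p(s)\dd s\le Cz^{p-a},\qquad p=2,4.
\end{equation}

\subsection{Point-process representation}

Extend the marked arrivals to negative times. The points $(t_\ell,\eta_\ell,U_\ell)$ then form a Poisson process $N$ with intensity $\mu(\mathrm{d}t,\mathrm{d}v,\mathrm{d}w)=\mathrm{d}t\,\nu(\mathrm{d}v,\mathrm{d}w)$. Let $N(f)$ be the sum of $f$ over these points. For $f_1,\dots,f_p\in L^1(\mu)\cap L^4(\mu)$ and $p\le4$, the joint cumulant of $N(f_1),\dots,N(f_p)$ equals $\int f_1\cdots f_p\dd\mu$, by Campbell's theorem (Kingman \cite{Ki}, Section 3.2). Thus $N(f)$ has mean $\int f\dd\mu$ and variance $\int f^2\dd\mu$. If $f$ and $g$ have zero integral, then also
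\begin{equation}\label{eq:cov}
\cov\bigl(N(f)^2,N(g)^2\bigr)=2\Bigl(\int fg\dd\mu\Bigr)^2+\int f^2g^2\dd\mu .
\end{equation}

\section{Wavelet coefficients}\label{sec:wavelets}

\subsection{Continuous and discrete observations}

As in \cite{FRS}, let $\psi$ and $\phi$ be bounded measurable functions, supported in $[0,M]$ and $[-M+1,1]$ respectively, such that $\psi$ is not almost everywhere zero and
\[
\int\psi(s)\dd s=0,\qquad \sum_{m\in\Zset}\phi(s-m)=1\quad\mbox{for all }s.
\]
When $\alpha\le1$ we shall also use the conditions
\begin{equation}\label{eq:moment}
\int s\psi(s)\dd s=0,\qquad s\mapsto\sum_{m\in\Zset}m\,\phi(s-m)\ \mbox{ is affine}.
\end{equation}
For a function $x$, set $\interp[x]=x$ if the observations are continuous, and $\interp[x](s)=\sum_mx(m)\phi(s-m)$ if they are discrete. In both cases the wavelet coefficients are
\[
d_{j,k}=\int\psi_{j,k}(s)\,\interp[X](s)\dd s,\qquad \psi_{j,k}(s)=2^{-j/2}\psi(2^{-j}s-k),\qquad j,k\ge0 .
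\]

For the rest of this section we fix $j$ and put $z=2^j$. Since $X$ is a sum of steps, we introduce the coefficient of a unit step at $t$, together with its continuous-time version:
\[
G_k(t)=\int\psi_{j,k}(s)\,\interp[\ind_{[t,\infty)}](s)\dd s,\qquad G_k^c(t)=\int_t^\infty\psi_{j,k}(s)\dd s .
\]
The next lemma contains all that we need to know about the observation scheme.

\begin{lem}\label{lem:step}
\textup{(i)} $G_k(t)=G_0(t-kz)$, and $G_k$ vanishes outside $B_k=(kz,(k+2M)z)$.

\textup{(ii)} $|G_k-G_k^c|\le Cz^{-1/2}$, and $|G_k(t)-G_k(t+v)|\le Cz^{-1/2}\trunc{v}$ for all $t\in\Rset$, $v\ge0$.

\textup{(iii)} Under \textup{(\ref{eq:moment})}, $\int G_k(t)\dd t=0$.
\end{lem}

\begin{proof}
The operator $\interp$ preserves constants, commutes with integer shifts and is bounded for the supremum norm. The value $\interp[x](s)$ involves only $x(s)$, or only the $x(m)$ with $m\in\Zset\cap[s-1,s+M-1]$. If $kz<s<(k+M)z$, all these points lie in $[kz,(k+2M)z)$. On this interval $\ind_{[t,\infty)}$ is constant when $t\notin B_k$, and (i) follows from $\int\psi=0$.

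Similarly, $\interp[\ind_{[t,\infty)}]-\ind_{[t,\infty)}$ is bounded and vanishes at distance more than $M+1$ from $t$. As $|\psi_{j,k}|\le Cz^{-1/2}$, this gives the first bound in (ii). The second follows from the first and from $|G^c_k(t)-G^c_k(t+v)|\le Cz^{-1/2}\min(v,Mz)$.

Finally, $\int_0^\infty\ind_{[t,\infty)}(s)\dd t=s$ for $s\ge0$. Hence $\int G_k=\int\psi_{j,k}\,\interp[x]$ with $x(s)=s$, and this is zero under (\ref{eq:moment}).
\end{proof}

\subsection{Stationary version}

A session $(t,v,w)$ with $t\ge0$ contributes
\[
f_k(t,v,w)=w\{G_k(t)-G_k(t+v)\}
\]
to $d_{j,k}$. The function $G_k$ is integrable, so $f_k\in L^1(\mu)$ and $\int f_k\dd\mu=0$. Therefore
\begin{equation}\label{eq:split}
d_{j,k}=\xi_k-e_k,\qquad \xi_k=N(f_k),\qquad e_k=N(f_k\ind_{\{t<0\}}).
\end{equation}
The $\xi_k$ are centred, and their variance $v_j=\int f_k^2\dd\mu$ does not depend on $k$. Note that $f_k$ vanishes unless $t$ or $t+v$ belongs to $B_k$. For fixed $v$, this restricts $t$ to a set of length at most $4Mz$. So Lemma~\ref{lem:step}(ii) and (\ref{eq:truncated}) give
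\begin{equation}\label{eq:norms}
v_j\le Cz^{2-a},\qquad \int f_k^4\dd\mu\le Cz^{3-a}.
\end{equation}
To describe $v_j$ more precisely, define $\lambda_j=2^{(\alpha-2)j}v_j$ and, as in \cite{FRS},
\begin{equation}\label{eq:L}
\mcl(z)=z^\alpha\,\esp[U^2Q(\eta/z)],\qquad Q(y)=\int\Bigl(\int_x^{x+y}\psi(s)\dd s\Bigr)^2\dd x .
\end{equation}
Lemma~\ref{lem:L} shows that $\mcl\sim C_\psi L_2$ at infinity, with $C_\psi>0$.

\begin{lem}\label{lem:variance}
In continuous time, $\lambda_j=\mcl(z)$. In discrete time, $|\lambda_j-\mcl(z)|\le Cz^{\alpha-2+(1-a)_+}$. In both cases $\lambda_j>0$ for large $j$, and $\lambda_{j+1}/\lambda_j\to1$.
\end{lem}

\begin{proof}
Define $f_k^c$ as $f_k$, with $G^c_k$ in place of $G_k$. A change of variables gives $\int(f_k^c)^2\dd\mu=z^{2-\alpha}\mcl(z)$. By Lemma~\ref{lem:step}(ii), $|f_k-f_k^c|\,|f_k+f_k^c|\le Cw^2z^{-1}\trunc{v}$. Integrating over the same set of $t$ as above,
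\[
|v_j-z^{2-\alpha}\mcl(z)|\le C\,\esp[U^2\trunc{\eta}]=C\Bigl(\esp[U^2]+\int_0^zH_2(s)\dd s\Bigr)\le Cz^{(1-a)_+}.
\]
Since $(1-a)_+<2-\alpha$, we get $\lambda_j\sim C_\psi L_2(2^j)$ in both cases.
\end{proof}

\subsection{The empirical variance at one scale}

\begin{prop}\label{prop:scale}
Let $j\ge0$, $n\ge1$, $z=2^j$ and $r=z^{|1-a|}/n$. Then
\[
\esp\Bigl|\frac1n\sum_{k=0}^{n-1}d_{j,k}^2-v_j\Bigr|\le Cz^{2-a}\times
\begin{cases}
r^{1/2},&\mbox{if }\alpha>1,\\
r^{a/2}+r,&\mbox{if $\alpha\le1$ and \textup{(\ref{eq:moment})} holds}.
\end{cases}
\]
\end{prop}

\begin{proof}
All sums run over $0,\dots,n-1$. We treat the two terms of (\ref{eq:split}) in turn.

\emph{The stationary term.} A real number belongs to at most $2M+1$ of the intervals $B_k$. Hence, at any point $(t,v,w)$, at most $K=4M+2$ of the $f_k$ are non-zero. By the Cauchy--Schwarz inequality,
\[
\Bigl(\sum_kf_k^2\Bigr)^2\le K\sum_kf_k^4,\qquad
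\sum_l\Bigl(\int f_kf_l\dd\mu\Bigr)^2\le v_j\sum_l\int f_k^2\ind_{\{f_l\ne0\}}\dd\mu\le Kv_j^2 .
\]
With (\ref{eq:cov}) and (\ref{eq:norms}), this yields
\begin{equation}\label{eq:varsum}
\esp\Bigl(\frac1n\sum_k\xi_k^2-v_j\Bigr)^2\le\frac Cn\,(z^{4-2a}+z^{3-a})\le Cz^{4-2a}r .
\end{equation}

\emph{The sessions opened before time zero.} For $t<0$ we have $f_k=-wG_k(t+v)$. Substituting $s=t+v$ and writing $h(s)=\esp[U\ind_{\{\eta>s\}}]$, we find
\[
\var(e_k)=\int_0^\infty G_k^2(s)H_2(s)\dd s,\qquad \esp[e_k]=-\int_0^\infty G_k(s)h(s)\dd s .
\]
As $G_k(0)=0$, Lemma~\ref{lem:step} gives $\sum_k|G_k(s)|\le Cz^{-1/2}\trunc{s}$. We use (\ref{eq:tail}), split the integral at $z$ and recall that $a\neq1$, to obtain
\begin{equation}\label{eq:vare}
\sum_k\var(e_k)\le\frac Cz\int_0^{(n+2M)z}\trunc{s}^2(1+s)^{-a}\dd s\le Cz^{2-a}n^{(1-a)_+}.
\end{equation}
If $\alpha>1$, then $f_k\ind_{\{t<0\}}$ is carried by the set $\{t<0<t+v\}$, whose $\mu$-measure $\esp[\eta]$ is finite. So $(\esp[e_k])^2\le\esp[\eta]\var(e_k)$ by the Cauchy--Schwarz inequality.

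If $\alpha\le1$, Lemma~\ref{lem:step}(iii) allows us to replace $h(s)$ by $h(s)-h((k+2M)z)$ in the formula for $\esp[e_k]$. For $s\in B_k$, this difference is at most $H_1(s)-H_1(s+2Mz)$ in absolute value. Hence
\begin{equation}\label{eq:meane}
\sum_k|\esp[e_k]|\le Cz^{1/2}\int_0^\infty\{H_1(s)-H_1(s+2Mz)\}\dd s=Cz^{1/2}\int_0^{2Mz}H_1(s)\dd s\le Cz^{3/2-a},
\end{equation}
and so $\sum_k(\esp[e_k])^2\le Cz^{3-2a}$. Thus $R:=n^{-1}\sum_k\esp[e_k^2]$ satisfies
\[
R\le Cz^{2-a}n^{-1}\quad\mbox{if }\alpha>1,\qquad R\le Cz^{2-a}(n^{-a}+r)\quad\mbox{if }\alpha\le1 .
\]

\emph{Conclusion.} Since $|d_{j,k}^2-\xi_k^2|\le2|\xi_ke_k|+e_k^2$, the expectation in the statement is at most
\[
Cz^{2-a}r^{1/2}+2(v_jR)^{1/2}+R .
\]
Now use $v_j\le Cz^{2-a}$ and $1/n\le\min(1,r)$. When $\alpha\le1$, use also $r^b\le r^{a/2}+r$ for $b\in[a/2,1]$.
\end{proof}

\section{Estimation}\label{sec:estimation}

\subsection{The estimator}

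We recall the definition given in \cite{FRS}. For an observation horizon $T$, let $J$ be the largest integer with $2^J\le(T-M+1)/(M+1)$, so that $2^J\asymp T$, and let $n_j=2^{J-j}$. Choose integers $J_0\ge1$ and $J_1\le J$, depending on $T$. We always suppose that $J_1-J_0\ge2$; with a single scale the contrast below would be constant. Write $\sum_j$ for the sum over $J_0<j\le J_1$, and set
\[
\hat v_j=\frac1{n_j}\sum_{k=0}^{n_j-1}d_{j,k}^2,\qquad \delta=\frac{\sum_jjn_j}{\sum_jn_j}.
\]
The contrast is
\[
\hat W(\alpha')=\log\Bigl(\sum_jn_j\hat v_j2^{(\alpha'-2)j}\Bigr)+\delta(2-\alpha')\log2 .
\]
Let $\hat\alpha$ be any measurable minimizer of $\hat W$ on $[0,2]$. In \cite{FRS} the minimum is taken over $(0,2)$. Closing the interval only ensures existence: a minimizer on $(0,2)$ is also one on $[0,2]$, and a consistent $\hat\alpha$ lies in $(0,2)$ with probability tending to one.

The following inequality is the main step. It holds for any non-negative numbers $\hat v_j$.

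\begin{lem}\label{lem:key}
For every $c>0$,
\[
|\hat\alpha-\alpha|\le212\sum_j(j-J_0)\,2^{J_0-j}\,\Bigl|\frac{\hat v_j}{c\,2^{(2-\alpha)j}}-1\Bigr| .
\]
\end{lem}

\begin{proof}
For $j=J_0+i$, put $Y_i=\hat v_j/(c\,2^{(2-\alpha)j})$ and $x_i=j-\delta$. The sum in the statement is $D=\sum_ii2^{-i}|Y_i-1|$. Up to a positive factor that does not depend on $u$, $\exp\hat W(\alpha+u)$ equals
\[
F(u)=\sum_i2^{-i}Y_i\,2^{ux_i}.
\]
The number $\delta-J_0$ is the mean of $i\in\{1,\dots,J_1-J_0\}$ under the weights $2^{-i}$. It equals $4/3$ for two scales and increases to $2$ with the number of scales. Hence
\[
\sum_i2^{-i}x_i=0,\qquad |x_i|\le i,\qquad |x_1|\ge1/3 .
\]
The first two relations give
\[
|F'(0)|=(\log2)\Bigl|\sum_i2^{-i}x_i(Y_i-1)\Bigr|\le D\log2 .
\]
Every term of $F''$ is non-negative. Keeping only the first, we get $F''(u)\ge Y_1(\log2)^2/72$ for $|u|\le2$. So, for $\hat u=\hat\alpha-\alpha$,
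\[
0\ge F(\hat u)-F(0)\ge-|\hat u|D\log2+\hat u^2\,Y_1(\log2)^2/144,
\]
whence $Y_1|\hat u|\le208D$. Finally, as $|\hat u|\le2$, we have $|\hat u|\le Y_1|\hat u|+2|Y_1-1|\le208D+4D$.
\end{proof}

Taking expectations gives $\esp|\hat\alpha-\alpha|\le212(S_1+S_2)$, where, with $i=j-J_0$,
\begin{equation}\label{eq:S}
S_1=\sum_ji2^{-i}\Bigl|\frac{\lambda_j}c-1\Bigr|,\qquad
S_2=\frac1c\sum_ji2^{-i}\,2^{(\alpha-2)j}\,\esp|\hat v_j-v_j| .
\end{equation}
These are the bias and the fluctuation terms. The constant $c>0$ is still at our disposal.

\subsection{Consistency}

\begin{thm}\label{thm:consistency}
Let Assumption~\ref{hypo} hold, let $X$ be observed continuously or discretely, and let $J_0\to\infty$ as $T\to\infty$. Suppose that one of the following holds:
\begin{itemize}
\item[\textup{(i)}] $\alpha>1$ and $\limsup\alpha J_0/J<1$;
\item[\textup{(ii)}] $\alpha\le1$, conditions \textup{(\ref{eq:moment})} are satisfied and $\limsup\{J_0+(1-\alpha)J_1\}/J<1$.
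\end{itemize}
Then $\esp|\hat\alpha-\alpha|\to0$. In particular, $\hat\alpha$ is consistent.
\end{thm}

\begin{rem}
This contains Theorem 4.1 of \cite{FRS}. That theorem assumes $J_0\to\infty$, $J_1-J_0\to\infty$ and $\limsup J_0/J<1/\alpha$, which gives (i) when $\alpha>1$. When $\alpha\le1$ it also assumes (\ref{eq:moment}) and $\limsup J_1/J<1/(2-\alpha)$. These give (ii), because $J_0+(1-\alpha)J_1\le(2-\alpha)J_1$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:consistency}]
Let $T$ be large and take $c=\lambda_{J_0}$ in (\ref{eq:S}). By Lemma~\ref{lem:variance}, $\lambda_{J_0+i}/c\to1$ for each $i$, and $\lambda_{J_0+i}/c\le2^{i/2}$ for all $i$ once $J_0$ is large. Hence $S_1\to0$ by dominated convergence.

We bound $S_2$ by Proposition~\ref{prop:scale}, with $r=r_j=2^{|1-a|j+j-J}$. In case (i), put $\rho=2^{aJ_0-J}$. Then
\begin{equation}\label{eq:geometric}
2^{-i}r_j^{1/2}=2^{(a/2-1)i}\rho^{1/2}\le\rho^{1/2}.
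\end{equation}
In case (ii), put $\rho=2^{J_0+(1-a)J_1-J}$. Then $2^{-i}r_j=2^{J_0+(1-a)j-J}\le\rho$, and therefore
\[
2^{-i}(r_j^{a/2}+r_j)\le\rho^{a/2}+\rho .
\]
Choose $\zeta\in(0,1)$ such that the upper limit in the hypothesis is less than $1-\zeta$. Then choose an admissible $a=\alpha-\epsilon$ with $0<\epsilon<\alpha\zeta/16$. In both cases $\rho\le2^{-\zeta J/2}$ for large $T$, and the exponents $1/2$, $a/2$ and $1$ are all at least $\alpha/4$. Moreover, $2^{(\alpha-a)j}\le2^{\epsilon J}$, and $1/c\le C2^{\epsilon J}$ because $\lambda_{j+1}/\lambda_j\to1$. Since $\sum_ji\le J^2$, we conclude that
\[
S_2\le CJ^2\,2^{2\epsilon J}\rho^{\alpha/4}\le CJ^2\,2^{(2\epsilon-\alpha\zeta/8)J}\to0 .\qedhere
\]
\end{proof}

\subsection{Rate of convergence in the stable case}

The same decomposition gives the rates of Theorem 4.2 of \cite{FRS}, in mean and hence in probability.

\begin{thm}\label{thm:rate}
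Let Assumption~\ref{hypo} hold with $\alpha>1$ and $L_4$ bounded, and suppose that $\mcl(z)=c+O(z^{-\beta})$ for some $c,\beta>0$. Put $\gamma=\beta$ for continuous observations and $\gamma=\min(\beta,2-\alpha)$ for discrete observations. Then
\[
\esp|\hat\alpha-\alpha|=O\bigl(2^{-\gamma J_0}+2^{(\alpha J_0-J)/2}\bigr).
\]
For $J_0=\lfloor J/(2\gamma+\alpha)\rfloor$ and any $J_1\in[J_0+2,J]$, this is $O(T^{-\gamma/(2\gamma+\alpha)})$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:L}, $L_2$ is bounded, so $a=\alpha$ is admissible. Use (\ref{eq:S}) with the constant $c$ of the statement. Lemma~\ref{lem:variance} gives $\lambda_j=c+O(2^{-\gamma j})$, so $S_1=O(2^{-\gamma J_0})$. Proposition~\ref{prop:scale} and the equality in (\ref{eq:geometric}) give
\[
S_2\le C\,2^{(\alpha J_0-J)/2}\sum_{i\ge1}i\,2^{(\alpha/2-1)i},
\]
and the series converges because $\alpha<2$.
\end{proof}

\section{Concluding remarks}

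The proof shows that the number of scales need not grow. Under (\ref{eq:moment}), the choice $J_0=\lfloor J/2\rfloor$, $J_1=J_0+2$ is consistent for every $\alpha\in(0,2)$. Two scales also suffice for the rates of Theorem~\ref{thm:rate}. We have not addressed the question, raised in \cite{FRS}, of whether another estimator can improve on these rates.

Conditions (\ref{eq:moment}) were used only in (\ref{eq:meane}), to control the trend of a system that starts empty. Without them we still have $|\esp[e_k]|\le Cz^{1/2}\int_{B_k}H_1\le Cz^{3/2-a}(1+k)^{-a}$ for $a<1$. This gives the same bound on $\sum_k(\esp[e_k])^2$ when $a>1/2$. So (\ref{eq:moment}) may be dropped from Theorem~\ref{thm:consistency} whenever $\alpha>1/2$, a threshold that already appears in the Appendix of \cite{FRS}.

\appendix
\section*{Appendix: A technical result}
\setcounter{section}{1}
\setcounter{thm}{0}
\setcounter{equation}{0}

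We use the uniform convergence theorem in the following form (Bingham \textit{et al.} \cite{BGT}, Theorem 1.5.2). If $V$ is regularly varying at infinity with index $\kappa>0$ and bounded on every interval $(0,x]$, then $V(zy)/V(z)\to y^\kappa$ as $z\to\infty$, uniformly in $y\in(0,M]$.

\begin{lem}\label{lem:L}
The function $\mcl$ in \textup{(\ref{eq:L})} satisfies $\mcl(z)/L_2(z)\to C_\psi\in(0,\infty)$ as $z\to\infty$.
\end{lem}

\begin{proof}
The function $g(x)=\int_x^\infty\psi$ is Lipschitz, non-zero and supported in $[0,M]$, and $Q(y)=\int\{g(x)-g(x+y)\}^2\dd x$. Hence $Q(0)=0$, $Q$ is a positive constant on $[M,\infty)$, and $Q$ is absolutely continuous with
\[
|Q'(y)|=2\Bigl|\int\psi(x+y)\{g(x)-g(x+y)\}\dd x\Bigr|\le Cy .
\]
By Fubini's theorem, $\esp[U^2Q(\eta/z)]=\int_0^MQ'(y)H_2(zy)\dd y$. Fix $\theta\in(\alpha,2)$ and let $V(t)=t^\theta H_2(t)$, which has index $\theta-\alpha>0$. Since $Q'(y)y^{-\theta}$ is integrable on $(0,M]$,
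\[
\frac{\mcl(z)}{L_2(z)}=\int_0^MQ'(y)y^{-\theta}\,\frac{V(zy)}{V(z)}\dd y\ \longrightarrow\ \int_0^MQ'(y)y^{-\alpha}\dd y=\alpha\int_0^\infty Q(y)y^{-\alpha-1}\dd y>0 .\qedhere
\]
\end{proof}

\end{document}
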